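# Scattering operators, horospherical transfer and Hankel transforms by direct integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakellaridis has computed the scattering operators of the spherical varieties of rank one, and deduced that their transfer operators keep their form in the horospherical limit. We derive both results from the asymptotics of a single Poisson integral, which reduce to Gauss and Tate integrals. We also prove Jacquet's formula for the Hankel transform of $\mathrm{GL}_n$, and its interpretation by geometric quantization, for every $n$, using one row operation for each simple root.

## 1. Introduction

### 1.1. Outline

**1.1.1.** Let $X$ be an affine homogeneous spherical variety of rank one over a $p$-adic field. The theorem of [S, §2.4] expresses its scattering operator as a Radon transform multiplied by gamma factors. The theorem of [S, §3.4] deduces that the transfer operator between the asymptotic cones of the Whittaker model and of $X$ is given by the same formula as the transfer operator of [S21]. We reprove these as Theorems 2.5.1 and 3.3.1.

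The argument of [S] descends along Borel orbits to basic cases treated in [S22]. It inverts an intertwining operator at each step, and cancels the resulting gamma factors as in [S13]. We use none of this. The varieties have models in which the Poisson kernel is a character evaluated on a quadratic form, and each gamma factor appears as one Tate integral. The only harmonic analysis that we quote is the general theory of asymptotics [SV, DHS], which is needed to state the theorems and does not evaluate the scattering operators. We include a proof that the asymptotic transfer operator has the asserted range.

Reading off a $c$-function from a Poisson integral goes back to Harish-Chandra and Helgason. For real hyperbolic spaces, the model on the isotropic cone is that of Faraut [F], and Kosters [K] used a Jordan algebra for $F_4$. Fourier transforms of characters of quadratic forms were computed by Rallis and Schiffmann [RS]. For spheres, a different approach to transfer, through the theta correspondence, is due to Gan and Wan [GW].

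One sign convention in [S] has to be adjusted when the dual group is $\mathrm{PGL}_2$; see Remark 2.5.2.

**1.1.2.** Section 4 is independent of the rest. It proves Jacquet's formula [J], and its reformulation in [S, §4.2], which is proved there for $n=2$ and sketched in general. Our intermediate integrals are versions of Jacquet's. The proofs in [J, AG] use induction on $n$ and Weil's formula. We write all the intermediate integrals in terms of Hessenberg matrices, so that consecutive ones differ by a change of variables.

### 1.2. Notation

In Sections 2 and 3, $F$ is non-Archimedean of characteristic zero, with ring of integers $\mathfrak o$ and uniformizer $\varpi$. We fix a nontrivial additive character $\psi$ and its self-dual measure $dt$, and put $d^\times t=dt/|t|$. For a character $\eta$ of $F^\times$, we write $|\eta|=|\cdot|^{\operatorname{Re}\eta}$ and
$$\Gamma(\eta)=\int\eta(t)\psi(t)\,d^\times t=\gamma(\eta^{-1},1,\psi)=\gamma(\eta,0,\psi^{-1})^{-1}.$$
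For $\operatorname{Re}\eta>0$, the integral is taken over any sufficiently large ball, whose size depends only on the conductors. By Tate's thesis, $\Gamma$ is rational, and $\Gamma(\eta)\Gamma(\eta^{-1}|\cdot|)=\eta(-1)$. Its only pole is at $\eta=1$, its only zero is at $\eta=|\cdot|$, and both are simple.

## 2. Scattering operators

### 2.1. The varieties and their cones

We recall the standard models of the varieties listed in [S, §2.1]. Each lies in a representation $V$ of $G$ with an invariant symmetric form $\langle\,,\rangle$.

**2.1.1. Type $G$** (dual group $\mathrm{PGL}_2$, $L$-value $L(\mathrm{Ad},s_0)$). Let $Q$ be a split quadratic form on a space $W$ of dimension $2k$. Put
$$V=Fz_0\oplus Fy\oplus W,\qquad q(\alpha z_0+\beta y+v)=\alpha\beta+Q(v),$$
and let $\langle\,,\rangle$ be the polar form of $q$. Then $X=\{q=1\}$, and we set $C=\{q=0\}\smallsetminus\{0\}$. We have $s_0=k$, where $k=n-1$ for $D_n$, and $k=3$ for $D_4''$ and $B_3''$.

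The horocycle $H=\{z\in C:\langle y,z\rangle=1\}$ consists of the points $z_0+v-Q(v)y$. We give it the measure $dv$.

**2.1.2. Type $T$** (dual group $\mathrm{SL}_2$, $L$-value $L(\mathrm{Std},s_1)L(\mathrm{Std},s_2)$). Let $K=F^{2k}$, with
$$N(w)=w_1w_2+\dots+w_{2k-1}w_{2k},\qquad 1=(1,1,0,\dots,0),\qquad \operatorname{Tr}w=w_1+w_2,$$
and $\bar w=\operatorname{Tr}w-w$. Let $V$ be the Jordan algebra of Hermitian $r\times r$ matrices over $K$. For $r\ge3$, $K$ is a split composition algebra; for $r=2$ no multiplication on $K$ is needed.

We twist the trace and the trace form by the permutation matrix $h$ of the transposition $(1\,r)$. Thus the trace of $x$ is $\operatorname{tr}(hx)$, and $\langle x,x'\rangle=\frac12\operatorname{Tr}\operatorname{tr}(hxhx')$. Then $X$ and $C$ are the sets of elements of rank one with trace $1$ and $0$, respectively.

Let $W=K^{r-2}$, with the split form $Q(v)=\sum N(v_i)$, and write $\dim W=2m$.

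| | $A_n$ | $B_n$ | $C_n$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|
| $r$ | $n+1$ | $2$ | $n$ | $3$ | $2$ |
| $k$ | $1$ | $n$ | $2$ | $4$ | $3$ |
| $m$ | $n-1$ | $0$ | $2n-4$ | $4$ | $0$ |

In every column,
$$s_1=k+\tfrac{m-1}2,\qquad s_2=\tfrac{m+1}2.$$

Put $z_0=E_{11}$ and $y=E_{rr}$, so that $\langle y,z\rangle=z_{11}$. The horocycle $H=\{z\in C:\langle y,z\rangle=1\}$ consists of the matrices $pp^*$ with
$$p=(1,v,w)^t,\qquad \operatorname{Tr}w+Q(v)=0.$$
We give it Lebesgue measure in the coordinates other than $w_1$.

**2.1.3.** In both types, $C$ is the cone of highest weight vectors for a weight $\lambda$. This weight is the spherical root $\gamma$ in type $T$, and $\gamma/2$ in type $G$. The boundary of $X$ is $\mathbb P(C)$, and $C$ is its asymptotic cone $X_\emptyset$. The torus $A_X$, identified with $F^\times$ by $\lambda$, acts on $C$ by scalars. The unipotent radical $U$ of the stabilizer of the line $Fy$ acts simply transitively on $H$.

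We put $(\nu,\rho)=(2,s_1)$ in type $T$, and $(\nu,\rho)=(1,s_0)$ in type $G$. Then $\delta_{P(X)}^{1/2}(t)=|t|^\rho$. Products over $i$ run through the $\nu$ parameters $s_i$.

### 2.2. Radon transforms and scattering operators

Write $K_\chi(t)=\chi(t)|t|^{-\rho}$. Let $I(\chi)$ be the space of smooth functions on $C$ with $f(tz)=K_\chi(t)f(z)$. Functions that are homogeneous of degree $|t|^{-2\rho}$ have an invariant integral over $\mathbb P(C)$, which we normalize to be the integral over $H$. It gives a pairing $(\,,)$ between $I(\chi)$ and $I(\chi^{-1})$.

For $f\in I(\chi^{-1})$ and $\operatorname{Re}\chi>\rho$, the formula
$$\int_{\mathbb P(C)}K_\chi(\langle x,z\rangle)f(z)\,dz \tag{2.1}$$
defines the Poisson transform $\mathcal P_\chi f(x)$ when $x\in X$, and the Radon transform $R_\chi f(x)$ when $x\in C$. The operator $R_\chi:I(\chi^{-1})\to I(\chi)$ continues rationally in $\chi$. It is the Radon transform attached to the $G$-orbit $\langle z,z'\rangle=1$ in $C\times C$. The one attached to the orbit $\langle z,z'\rangle=-1$ is $R^-_\chi=\chi(-1)R_\chi$.

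We use the following general facts [SV, Theorem 5.1.1], [DHS, §§1, 10.17].

**(A1)** There is a $G$-morphism $e^*:C^\infty(X)\to C^\infty(C)$ such that $\Phi$ and $e^*\Phi$ agree near infinity. In particular, if $x_t\in X$ and $x_t/t\to z\in C$ as $|t|\to\infty$, then $\Phi(x_t)=e^*\Phi(tz)$ for large $|t|$.

**(A2)** For $\chi$ in general position, $I(\chi)$ is irreducible, and there is a nonzero morphism $\mathcal E_\chi:I(\chi^{-1})\to C^\infty(X)$, unique up to a scalar. It can be normalized so that
$$e^*\mathcal E_\chi f=f+\mathscr S_\chi f,\qquad \mathscr S_\chi f\in I(\chi).$$
This defines the *scattering operator* $\mathscr S_\chi$. It is rational in $\chi$, regular at unitary $\chi$, and satisfies $\mathscr S_{\chi^{-1}}\mathscr S_\chi=1$.

The two non-symmetric varieties, $G_2$ and $B_3''$, are symmetric under $\mathrm{SO}_7$ and $\mathrm{SO}_8$. Enlarging the group changes neither $e^*$ nor the continuous spectrum.

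### 2.3. Comparison of normalizations

This subsection only serves to match our measure and orbits with those of [S, §2.3].

**2.3.1. The measure.** For the orbits $\langle\,,\rangle=\pm1$, the measure prescribed in [S] is the Haar measure of $U$ in Chevalley coordinates. It agrees with ours.

Indeed, the Jacobian of an element of $U$ acting on the affine space $H$ is constant. It is therefore a character of $U$, hence trivial. So it suffices to compare the two measures at $z_0$.

The standard lattice $V_{\mathbb Z}$ is stable under the Chevalley group, and $\langle\,,\rangle$ is integral on it. The tangent space at $z_0$ is spanned by the vectors $E_\alpha z_0$, where $\alpha$ runs through the roots of $U$. These have distinct weights, so we need only see that each is primitive. We have
$$\langle E_\alpha z_0,E_{-\alpha}y\rangle=-\langle\lambda,\check\alpha\rangle.$$
The weight $\lambda$ is minuscule in type $G$, and a short root in type $T$. Hence the right side is $-1$ unless $\alpha=\gamma$. In that case $E_{-\gamma}y=\pm E_\gamma z_0$, so $\langle E_\gamma z_0,E_\gamma z_0\rangle=\pm2$, which also forces primitivity.

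**2.3.2. The distinguished orbit.** For $A_1$, [S] realizes $X$ as the binary forms of discriminant $1$, and distinguishes the orbit of the pair of squares of the two coordinates. In our model, the traceless part $x$ of a point of $X$ satisfies $\frac12\langle x,x\rangle=\frac14$. Thus $\langle\,,\rangle$ is the polar form of a quarter of the discriminant, and it equals $-1$ on that pair. For $D_2$, the orbit is given in [S] by $\det(\tau_1+\tau_2)=1$, that is, by $\langle\,,\rangle=+1$.

In the other cases, the orbit is transported from an orbit $Y_2\subset X$ of a Levi subgroup $L$, of type $A_1$ or $D_2$, by passing from horocycles of $Y_2$ to generic horocycles of $X$. Corresponding horocycles have the same equation $\langle\cdot,z\rangle=1$, with $z$ an isotropic vector in an $L$-submodule $V_2\subset V$ of dimension $3$ or $4$.

Orthogonal projection identifies $Y_2$ with the basic model in $V_2$, without rescaling the form. In type $G$, this is because $Y_2=X\cap V_2$. In type $T$, $Y_2$ contains two orthogonal idempotents $x,x'$ exchanged by the reflection of $L$, and $x$ projects to $(x-x')/2$. Hence the value of $\langle\,,\rangle$ on the distinguished orbit is the same as in the basic case.

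### 2.4. Three elementary integrals

**Lemma 2.4.1.**

(a) *Suppose that $\psi$ has conductor $\mathfrak o$. Let $N=\sum w_{2j-1}w_{2j}$, with polar form $N(\,,)$, and let $\Lambda=\mathfrak o^{2k}$. Then*
$$\int_\Lambda\psi(tN(w)+N(w,\xi))\,dw=\begin{cases}1_\Lambda(\xi),&|t|\le1,\\ |t|^{-k}\psi(-N(\xi)/t)\,1_\Lambda(\xi/t),&|t|\ge1.\end{cases}$$

(b) *If $0<\operatorname{Re}\eta<1$ and $x\ne0$, then*
$$\eta(x)|x|^{-1}=\Gamma(\eta)\lim_{R\to\infty}\int_{|t|\le R}\eta^{-1}(t)\psi(-tx)\,dt.$$
*The truncated integrals are $O(|x|^{\operatorname{Re}\eta-1})$, uniformly in $R$.*

(c) *Let $\operatorname{Re}\eta>0$, and let $g\in L^1(F)$ be equal to $\eta^{-1}(\sigma)|\sigma|^{-1}$ for large $|\sigma|$. For $\varepsilon\neq 0$ in a ball depending only on $\psi$ and on where this equality starts,*
$$\int g(\sigma)\psi(-\sigma\varepsilon)\,d\sigma=\int g(\sigma)\,d\sigma+\eta(-1)\Gamma(\eta^{-1})\,\eta(\varepsilon).$$

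*Proof.* In (a) we may take $k=1$. Integration over $w_1$ imposes the condition $tw_2+\xi_2\in\mathfrak o$, and what remains is the integral of a character over a ball.

For (b), replace $t$ by $-t/x$, and use $\Gamma(\eta)\Gamma(\eta^{-1}|\cdot|)=\eta(-1)$.

In (c), the function $\psi(-\sigma\varepsilon)-1$ vanishes unless $|\sigma|$ is large. The difference of the two integrals is therefore
$$\eta(-\varepsilon)\int\eta^{-1}(\sigma)(\psi(\sigma)-1)\,d^\times\sigma .$$
The last integral is the continuation of $\Gamma(\eta^{-1})$, because the integrals of $\eta^{-1}d^\times\sigma$ over $|\sigma|\le1$ and over $|\sigma|>1$ continue to opposite rational functions. ∎

We will insert (b) into integrals over $\Lambda$, with $x=\varepsilon-N(w)$ or $x=N(w)$. Dominated convergence allows this: the pushforward of $1_\Lambda dw$ by $N$ has a density with at most a logarithmic singularity, so $|x|^s$ is integrable for $s>-1$.

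### 2.5. The formula for the scattering operator

Put
$$\eta_i=\chi|\cdot|^{1-s_i},\qquad c_Y(\chi)=\chi^\nu(-1)\Gamma(\chi^{-\nu}),\qquad c_X(\chi)=c_Y(\chi)\prod_i\Gamma(\eta_i).$$

**Theorem 2.5.1.** *We have $\mathscr S_\chi=c_X(\chi)^{-1}R_\chi$. Equivalently, $\mathscr S_\chi=\mu_X(\chi)R_\chi^-$, where*
$$\mu_X(\chi)=\begin{cases}\gamma(\chi,1-s_1,\psi^{-1})\,\gamma(\chi,1-s_2,\psi)\,\gamma(\chi^{-2},0,\psi)&\text{in type }T,\\ \gamma(\chi,1-s_0,\psi)\,\gamma(\chi^{-1},0,\psi)&\text{in type }G.\end{cases}$$

*Proof.* The two statements are equivalent because $\gamma(\chi,s,\psi^{-1})=\chi(-1)\gamma(\chi,s,\psi)$. Replacing $\psi$ by $\psi(\alpha\,\cdot)$ multiplies both $c_X$ and $R_\chi$ by $|\alpha|^{\dim U/2}$, so we may assume that $\psi$ has conductor $\mathfrak o$. By rationality, it suffices to treat $\chi$ in general position with $\operatorname{Re}\chi>\rho$. Then $K_\chi$ is continuous on $F$.

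*Reduction to one integral.* Define points $x_t\in X$, and a parameter $\varepsilon$, by
$$\begin{aligned}x_t&=tz_0+t^{-1}y,&\varepsilon&=t^{-2}&&\text{in type }G,\\ x_t&=t\,pp^*,\quad p=(1,0,\dots,0,\varepsilon/2)^t,&\varepsilon&=t^{-1}&&\text{in type }T.\end{aligned}$$
Then $x_t/t\to z_0$. By (A2), $\mathcal P_\chi=c\,\mathcal E_\chi$ for some scalar $c$. By (A1), for large $|t|$,
$$K_\chi(t)^{-1}\mathcal P_\chi f(x_t)=c\,\mathscr S_\chi f(z_0)+c\,f(z_0)\,\chi^\nu(\varepsilon). \tag{2.2}$$
As $|t|\to\infty$, the left side tends to $R_\chi f(z_0)$, by (2.1) and the compactness of $\mathbb P(C)$. Thus $c\,\mathscr S_\chi=R_\chi$, and it remains to prove that $c=c_X(\chi)$.

Choose $f$ whose restriction to $H$ is the characteristic function of the points with integral coordinates, and which vanishes on $\langle y,\cdot\rangle=0$. Denote the left side of (2.2) by $Z(\varepsilon)$. Since $f(z_0)=1$, we must show that
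$$Z(\varepsilon)=Z(0)+c_X(\chi)\chi^\nu(\varepsilon)\quad\text{for small }\varepsilon. \tag{2.3}$$

*Type $G$.* On $H$ we have $\langle x_t,z\rangle=t(\varepsilon-Q(v))$. Hence
$$Z(\varepsilon)=\int_{\mathfrak o^{2k}}K_\chi(\varepsilon-Q(v))\,dv.$$
This is holomorphic for $\operatorname{Re}\chi>\rho-1$, so we may compute it in the strip $\rho-1<\operatorname{Re}\chi<\rho$. There, $K_\chi=\eta_0|\cdot|^{-1}$ with $0<\operatorname{Re}\eta_0<1$, and parts (b) and (a) of the lemma give
$$Z(\varepsilon)=\Gamma(\eta_0)\int\eta_0^{-1}(\sigma)\min(1,|\sigma|^{-k})\,\psi(-\sigma\varepsilon)\,d\sigma.$$
Since $\eta_0^{-1}|\cdot|^{-k}=\chi^{-1}|\cdot|^{-1}$, part (c) gives (2.3).

*Type $T$.* On $H$ we have $\langle x_t,z\rangle=tN(w+\varepsilon/2)$. For small $\varepsilon$, translate $w$ by $\varepsilon/2$. This shows that $Z(\varepsilon)$ is the density at $\varepsilon$ of the pushforward of the measure
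$$K_\chi(N(w))\,dv\,dw\quad\text{on }\mathfrak o^{2m}\times\mathfrak o^{2k}$$
under the map $Q(v)+\operatorname{Tr}w$. That density is continuous and compactly supported. Its Fourier transform is a product: by (a), for $|\sigma|>1$ it equals
$$|\sigma|^{-m}B(\sigma),\qquad B(\sigma)=\int_{\mathfrak o^{2k}}K_\chi(N(w))\,\psi(\sigma\operatorname{Tr}w)\,dw.$$

We compute $B(\sigma)$ in the same strip as before. Note that $\operatorname{Tr}w=N(w,1)$, that $\eta_1|\cdot|^{k-1}=\eta_2$, and that $\operatorname{Re}\eta_2>0$. Parts (b) and (a) give
$$B(\sigma)=\Gamma(\eta_1)\int_{|t|\ge|\sigma|}\eta_2^{-1}(t)\,\psi(\sigma^2/t)\,d^\times t=\Gamma(\eta_1)\,\eta_2^{-2}(\sigma)\int_{|u|\le|\sigma|}\eta_2(u)\psi(u)\,d^\times u.$$
The last integral equals $\Gamma(\eta_2)$ once $|\sigma|$ exceeds a bound depending only on the conductor of $\chi$. For such $\sigma$, the resulting identity continues to $\operatorname{Re}\chi>\rho$.

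Since $2s_2=m+1$, the Fourier transform of the density is therefore
$$\Gamma(\eta_1)\Gamma(\eta_2)\,\chi^{-2}(\sigma)|\sigma|^{-1}\quad\text{for large }|\sigma|.$$
Fourier inversion and part (c) give (2.3). ∎

**Remark 2.5.2.** The factors $\mu_X$ are exactly those of [S]. In type $T$, $R^-_\chi$ is the canonical Radon transform of [S], by §2.3. In type $G$, the orbit printed in [S] is $\langle\,,\rangle=+1$, and for that orbit the factor is $\chi(-1)\mu_X(\chi)$. The formula of [S] holds as printed when the orbit is taken to be $\det(\tau_1-\tau_2)=1$.

The sign can be checked by hand. For $X=\mathrm{SL}_2$ and $\chi$ tamely ramified and nontrivial on $\mathfrak o^\times$, one finds $Z(1)-Z(0)=|\varpi|$, while $\mu_X(\chi)=\chi(-1)|\varpi|^{-1}$.

From now on the distinguished orbit is $\langle\,,\rangle=-1$ in both types. The coordinate on $C\times C/\!/G$ used in [S, §3.4], which is $-1$ on the distinguished orbit, is then $\langle\,,\rangle$ itself. It is also the limit of the coordinate of [S21].

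## 3. Transfer operators in the horospherical limit

### 3.1. The Whittaker model

Let $G^*=\mathrm{PGL}_2$ in type $T$, and $G^*=\mathrm{SL}_2$ in type $G$. Let $Y$ be its Whittaker model, whose cone is $N\backslash G^*$. For $z_j=Ng_j$, let $\langle z_1,z_2\rangle$ be the coordinate of $g_1g_2^{-1}$ in $N\backslash G^*/\!/N$. For $\mathrm{SL}_2$, this is the lower left entry. For $\mathrm{PGL}_2$, it is the square of that entry divided by the determinant.

The definitions and facts of §2.2 apply to $Y$, with $\rho=1/\nu$ and with the Jacquet integral in place of $\mathcal P_\chi$. We recall the standard computation of its scattering operator.

**Lemma 3.1.1.** *For $(N,\psi^{-1})\backslash G^*$, we have $\mathscr S_\chi=c_Y(\chi)^{-1}R_\chi$.*

*Proof.* For $\mathrm{SL}_2$, the cone consists of the nonzero bottom rows. For $\operatorname{Re}\chi>0$, the Jacquet integral of $f\in I(\chi^{-1})$ is $\int f((-1,-u)g)\psi(u)\,du$. At $g=\operatorname{diag}(t^{-1},t)$, with $\varepsilon=t^{-2}$ and $u=\varepsilon/v$, it becomes
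$$K_\chi(t)\int\chi(-v)f(v,1)\,\psi(\varepsilon/v)\,d^\times v .$$
As $\varepsilon\to0$, this integral tends to $R_\chi f(0,1)$. For $f(v,1)=1_{\mathfrak o}(v)$, it equals
$$\int_{|\sigma|\ge1}\chi^{-1}(\sigma)\psi(-\sigma\varepsilon)\,d^\times\sigma.$$
By Lemma 2.4.1(c), this is a constant plus $c_Y(\chi)\chi(\varepsilon)$, and we conclude as in (2.2). For $\mathrm{PGL}_2$, restrict to $\mathrm{SL}_2$, which replaces $\chi$ by $\chi^2$. ∎

### 3.2. Relative characters

Let $Z=X$ or $Y$. We identify functions with measures, using the invariant measure $|t|^{2\rho}d^\times t\,dz$ on the cone and the corresponding one on $Z$. For $Z=Y$, pairs $\Phi_1\otimes\Phi_2$ are taken with the characters $\psi$ and $\psi^{-1}$, in this order.

For a function $\varphi$ on the cone, put
$$\check\varphi(\chi)(z)=\int\varphi(tz)\chi^{-1}(t)|t|^\rho\,d^\times t.$$
We need three more general facts, from [DHS, Theorems 1.2, 1.4, 1.8, 1.9, and (1.14)–(1.20)].

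**(A3)** For $\Phi\in C_c^\infty(Z)$, the function $e^*\Phi$ has bounded support and moderate growth. Its Mellin transform $E_\chi\Phi\in I(\chi)$ converges for $\operatorname{Re}\chi\ll0$ and is rational in $\chi$. The map $E_\chi$ is the transpose of $\mathcal E_\chi$, and $E_\chi\Phi=\mathscr S_\chi E_{\chi^{-1}}\Phi$.

**(A4)** The continuous part of the Plancherel formula is the integral of
$$\Theta^Z_\chi(\Phi_1\otimes\Phi_2)=(E_\chi\Phi_1,E_{\chi^{-1}}\Phi_2)$$
over the unitary characters modulo inversion, against Haar measure.

**(A5)** For each $\varphi\in C_c^\infty(C)$ there is $\Phi\in C_c^\infty(X)$ with
$$E_\chi\Phi=\check\varphi(\chi)+\mathscr S_\chi\check\varphi(\chi^{-1}).$$
Here $\check\varphi$ can be any regular section supported on finitely many components of the character group. In particular, its jets at finitely many points can be prescribed.

As in [S], a pair of relative characters is called *matching* if it is a scalar multiple of $(\Theta^X_\chi,\Theta^Y_\chi)$.

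Let $f_\Phi$ be the pushforward of $e^*\Phi_1\otimes e^*\Phi_2$ to $F^\times$ under $\langle\,,\rangle$. Let $\mathcal S'_Z$ be the smallest $A_X$-stable space containing these measures. Each $f\in\mathcal S'_Z$ has bounded support and moderate growth, and is invariant under an open subgroup of $\mathfrak o^\times$. It is therefore determined by its Mellin transform
$$\hat f(\chi)=\int K_{\chi^{-1}}\,f .$$
The normalized action of $t\in A_X$ multiplies $\hat f(\chi)$ by $\chi(t)$.

Integrating first along the lines of the cone, and then using Theorem 2.5.1 or Lemma 3.1.1 together with (A3), we obtain
$$\hat f_\Phi(\chi)=(E_\chi\Phi_1,R_{\chi^{-1}}E_\chi\Phi_2)=c_Z(\chi^{-1})\,\Theta^Z_\chi(\Phi_1\otimes\Phi_2). \tag{3.1}$$

### 3.3. The asymptotic transfer operator

**Theorem 3.3.1.** *There is a unique $A_X$-equivariant operator $\mathcal T_\emptyset:\mathcal S_Y'\to\mathcal S_X'$ such that, for almost all unitary $\chi$, the functional $\Phi\mapsto\hat f_\Phi(\chi)$ for $X$ and the functional $\Phi\mapsto\widehat{\mathcal T_\emptyset f_\Phi}(\chi)$ for $Y$ are matching relative characters. It is given by*
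$$\mathcal T_\emptyset f(\xi)=|\xi|^{s_1-\frac12}\left(|\bullet|^{\frac12-s_1}\psi(\bullet)d\bullet\right)\star\left(|\bullet|^{\frac12-s_2}\psi(\bullet)d\bullet\right)\star f(\xi)$$
*in type $T$, and by*
$$\mathcal T_\emptyset f(\zeta)=|\zeta|^{s_0-1}\left(|\bullet|^{1-s_0}\psi(\bullet)d\bullet\right)\star f(\zeta)$$
*in type $G$. Here $\star$ is multiplicative convolution.*

*Proof.* By (3.1) and equivariance, the matching condition says that
$$\widehat{\mathcal T_\emptyset f}(\chi)=\frac{c_X(\chi^{-1})}{c_Y(\chi^{-1})}\hat f(\chi)=\prod_i\Gamma(\chi^{-1}|\cdot|^{1-s_i})\cdot\hat f(\chi). \tag{3.2}$$
This proves uniqueness.

In the stated formulas, each kernel $|x|^{1/\nu-s_i}\psi(x)dx$ can be replaced by its average over an open subgroup of $\mathfrak o^\times$ that fixes $f$. The average has bounded support. So the convolutions are locally finite sums, and Mellin transforms multiply for $\operatorname{Re}\chi\ll0$. The integral of the $i$-th kernel against $\chi^{-1}|\cdot|^{-1/\nu}$ is $\Gamma(\chi^{-1}|\cdot|^{1-s_i})$. The factor $|\cdot|^{\rho-1/\nu}$ accounts for the different values of $\rho$ on $X$ and $Y$. Thus the stated operators satisfy (3.2).

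It remains to show that they take values in $\mathcal S'_X$. Let $\mathfrak a_Z$ be the span of the rational functions $\chi\mapsto\chi(t)\,\Theta^Z_\chi(\Phi_1\otimes\Phi_2)$. By (3.1), the Mellin transforms of the elements of $\mathcal S'_Z$ form the space $c_Z(\chi^{-1})\mathfrak a_Z$. By (3.2), the assertion is therefore the lemma below. ∎

**Lemma 3.3.2.** *We have $\mathfrak a_Y\subset\mathfrak a_X$.*

*Proof.* Each space is a direct sum, over the components of the character group, of modules over the ring of Laurent polynomials. It therefore suffices to compare orders of vanishing at each point $\chi_0$.

The Jacquet integral is entire, and $\mathcal E_\chi$ is its quotient by $\pm c_Y(\chi)$. By (A3), every element of $\mathfrak a_Y$ is a regular function divided by $c_Y(\chi)c_Y(\chi^{-1})$. Its order at $\chi_0$ is thus at least
$$2\ \text{ if }\chi_0^\nu=1,\qquad -1\ \text{ if }\chi_0^\nu=|\cdot|^{\pm1},\qquad 0\ \text{ otherwise.}$$
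We use (A5) to find elements of $\mathfrak a_X$ of at most these orders.

Testing on a function supported near a point $z$ with $\langle z',z\rangle\ne0$, and evaluating at $z'$, shows that $R_\chi$ never vanishes and is never a scalar.

*Suppose that $\chi_0\ne\chi_0^{-1}$.* The jets of $\check\varphi$ at $\chi_0$ and at $\chi_0^{-1}$ are independent. Hence, up to terms of arbitrarily high order, $\mathfrak a_X$ contains the germs of the matrix coefficients of the identity, of $\mathscr S_\chi$, and of $\mathscr S_{\chi^{-1}}$. This gives order $0$. When $\chi_0^\nu=|\cdot|^{-1}$, we must also show that $\mathscr S$ has a pole at $\chi_0$ or at $\chi_0^{-1}$.

In that case $c_Y$ vanishes at $\chi_0$. So $\mathscr S=c_X^{-1}R$ has a pole there, unless some $\Gamma(\eta_i)$ has one. This exception occurs only in type $T$, with $s_2=\frac12$ and $\chi_0=|\cdot|^{-1/2}$.

Consider then the point $\chi=|\cdot|^{1/2}$, where $\Gamma(\eta_2)$ vanishes and $c_Y$ is finite. If $s_1\ne\frac32$, then $c_X$ vanishes there, and $\mathscr S$ has a pole. If $s_1=\frac32$, then $c_X$ is finite there, while $R_\chi$ has a pole, since its positive kernel $|\langle\,,\rangle|^{-1}$ is not locally integrable.

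*Suppose that $\chi_0=\chi_0^{-1}$.* Then $\mathscr S=\mathscr S_{\chi_0}$ is an involution, and it is symmetric by Theorem 2.5.1. With $f_j=\check\varphi_j(\chi_0)$, we get
$$\Theta^X_{\chi_0}=((1+\mathscr S)f_1,(1+\mathscr S)f_2)=2(f_1,(1+\mathscr S)f_2).$$
This gives order $0$ unless $\mathscr S=-1$.

If $\mathscr S=-1$, take $\check\varphi_j(\chi_0|\cdot|^s)=sf_j+O(s^2)$. Then $\Theta^X=-4s^2(f_1,f_2)+O(s^3)$, which gives order $2$. This suffices when $\chi_0^\nu=1$.

The only remaining case is $\nu=1$ and $\chi_0\ne1$. There $c_X(\chi_0)$ is finite and nonzero, so $\mathscr S$ is not a scalar, and we have order $0$. ∎

## 4. The Hankel transform for $\mathrm{GL}_n$

### 4.1. Jacquet's formula

Now $F$ is any local field. Let $N$ and $N^-$ be the upper and lower unipotent groups. For an element of either, let $\ell$ be the sum of its entries adjacent to the diagonal.

For a Schwartz function $\Phi$ on $\mathrm{Mat}_n$, put $\hat\Phi(Y)=\int\Phi(X)\psi(-\operatorname{tr}XY)\,dX$. For invertible diagonal matrices $a,b$, put
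$$O(a)=\prod_j|a_j|^{n-j}\int_{N^-\times N}\Phi(vau)\,\psi(-\ell(v)-\ell(u))\,dv\,du,$$
$$O'(b)=\prod_j|b_j|^{j-1}\int_{N\times N^-}\hat\Phi(ubv)\,\psi(\ell(u)+\ell(v))\,du\,dv.$$
After absorbing the long Weyl element into $X$ and $Y$, the twisted pushforwards of [S, §4.1] are $O(a)|da|^{1/2}$ and $O'(b)|db|^{1/2}$. The torus coordinate used there for the second one is $b^{-1}$. Finally, let
$$\Xi(a,b)=\sum_{j=1}^na_jb_j-\sum_{j=1}^{n-1}\frac1{a_jb_{j+1}}.$$

**Theorem 4.1.1** (Jacquet). *The map $O\mapsto O'$ is well defined and bijective between the two spaces of orbital integrals, and*
$$O'(b)=\int\cdots\int O(a)\,\psi(-\Xi(a,b))\,da_n\cdots da_1 .$$
*The integral is iterated, beginning with $a_n$, and each step converges absolutely.*

The substitution $p_j=a_jb_j$ turns this into the formula for $\mathcal H_{\mathrm{Std}}$ in [S].

*Proof.* We will use Fourier inversion in the following form. If $D$ is a coordinate subspace of $\mathrm{Mat}_n$ and $v\in N^-$, then
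$$\int_{Z_0+D}\Phi(vZ)\,\psi(-\operatorname{tr}ZW_0)\,dZ=\int_{W_0+D^\perp}\hat\Phi(Wv^{-1})\,\psi(\operatorname{tr}Z_0(W-W_0))\,dW. \tag{4.1}$$

*The intermediate integrals.* For $0\le k\le n$, let $E_k$ be the affine space of matrices $Z$ that vanish below the subdiagonal and satisfy
$$Z_{jj}=a_j,\quad Z_{j+1,j}=0\quad(j\le k),\qquad\qquad Z_{j+1,j}=1/b_{j+1}\quad(j>k).$$
Conditions and terms involving the index $n+1$ are omitted throughout. Put
$$\theta_k(Z)=\sum_{j\le k}\frac{Z_{j,j+1}}{a_j}+\sum_{j>k}b_jZ_{jj},$$
$$\Omega_k=\int_{N^-}\psi(-\ell(v))\int_{E_k}\Phi(vZ)\,\psi(-\theta_k(Z))\,dZ\,dv .$$
Thus $\Omega_k$ is a function of $a_1,\dots,a_k,b_{k+1},\dots,b_n$. The substitution $Z=au$ gives $\Omega_n=O(a)$. Formula (4.1), with $W=ub$, gives $\Omega_0=O'(b)$. It therefore suffices to prove that
$$\Omega_{k-1}=\int\Omega_k\;\psi\Big(-a_kb_k+\frac1{a_kb_{k+1}}\Big)\,da_k. \tag{4.2}$$

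*The row operation.* Slice $E_{k-1}$ by the value $Z_{kk}=a_k$, and let $G(v,a_k)$ be the integral of $\Phi(vZ)\psi(-\theta_{k-1}(Z))$ over the slice.

For $a_k\ne0$, let $r\in N^-$ be the elementary matrix with entry $c=1/(a_kb_{k+1})$ in position $(k+1,k)$. For $k=n$, take $r=1$ and $c=0$. The map $Z\mapsto rZ$ is a measure-preserving bijection from $E_k$ onto the slice. It adds $cZ_{k,k+1}$ to $Z_{k+1,k+1}$, so
$$\theta_{k-1}(rZ)=\theta_k(Z)+a_kb_k.$$
Since $\ell(vr)=\ell(v)+c$, replacing $vr$ by $v$ gives
$$\int\psi(-\ell(v))\,G(v,a_k)\,dv=\psi(c-a_kb_k)\,\Omega_k.$$
Thus (4.2) follows from Fubini's theorem, once we know that $G$ decreases rapidly in $(v,a_k)\in N^-\times F$.

*Convergence.* The two sides of (4.1) give two bounds for $|G|$. Their product is
$$|G(v,a_k)|^2\le\iint|\Phi(vZ)|\,|\hat\Phi(Wv^{-1})|\,dZ\,dW. \tag{4.3}$$
Here $Z$ runs through the slice. Its first $k-1$ columns are upper triangular, with fixed nonzero diagonal entries $a_j$. The matrix $W$ runs through the dual affine space. Its last $n-k$ rows are upper triangular, with fixed nonzero diagonal entries $b_j$.

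By Gaussian elimination with these pivots, the first $k-1$ columns of $v$ are polynomials in $X=vZ$. Likewise, the last $n-k$ rows of $v^{-1}$ are polynomials in $Y=Wv^{-1}$. The former determine the upper left $k\times k$ block of $v$, and hence the first $k$ rows of $v^{-1}$.

So $v$, $Z$, $W$ and $a_k=Z_{kk}$ are all polynomials in $(X,Y)$. The integrand of (4.3) therefore decreases rapidly in all these variables, and $G$ decreases rapidly, as required.

Finally, each step (4.2) is the Fourier transform of an integrable function that is continuous on $F^\times$, so it is injective. Surjectivity follows from that of $\Phi\mapsto\hat\Phi$. ∎

### 4.2. The interpretation by quantization

Let $F=\mathbb R$ and $\psi(x)=e^{i\hbar x}$. We recall the setting of [S, §4.2].

The space $M$ of pairs of matrices $(X,Y)$ has the symplectic form $\operatorname{tr}(dX\wedge dY)$. It carries a line bundle whose sections are pairs of functions $(\sigma,\sigma^*)$ with $\sigma^*=\psi(-\operatorname{tr}XY)\sigma$. The connection is
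$$\nabla\sigma=d\sigma-i\hbar\operatorname{tr}(Y\,dX)\,\sigma .$$

The two-sided Whittaker reduction of $M$ is defined by the moment conditions
$$(XY)_{ij}=(YX)_{ji}=\delta_{j,i+1}\qquad(i<j).$$
Its open subset $J^\circ$ is the quotient by $N^-\times N$ of the locus where $X\in N^-aN$ and $Y\in NbN^-$, for some invertible diagonal $a,b$. The maps to $a$ and to $b$ are two Lagrangian foliations of $J^\circ$.

The pushforward of $\Phi$ is the section for which $\sigma$ is the orbital integral at $X$. It is flat along the first foliation. The pushforward of $\hat\Phi$ is the section for which $\sigma^*$ is the orbital integral at $Y$. It is flat along the second.

**Theorem 4.2.1.** *Under these pushforwards, the Fourier transform descends to integration along the leaves of the second foliation of $J^\circ$. The integral is iterated as in Theorem 4.1.1.*

*Proof.* Each point of $J^\circ$ has a unique representative with $X=a$. The moment conditions then say that $Y$ is tridiagonal, with $Y_{j,j+1}=Y_{j+1,j}=1/a_j$. Hence $Y=ubv$ with $u$ and $v$ bidiagonal, and
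$$u_{j,j+1}=v_{j+1,j}=\frac1{a_jb_{j+1}},\qquad Y_{jj}=b_j+\frac1{a_j^2b_{j+1}}=\frac{\partial\Xi}{\partial a_j}.$$

So $(a,b)$ are coordinates on $J^\circ$. In the trivialization given by $\sigma$ on these representatives, the connection is $d-i\hbar\,d_a\Xi$. The symplectic form is
$$\sum_{i,j}\frac{\partial^2\Xi}{\partial a_i\partial b_j}\,da_i\wedge db_j.$$
This matrix of mixed derivatives is unipotent, so the Liouville measure is $|da\,db|$.

In this trivialization, the first pushforward is $O(a)|da|^{1/2}$. The second has $\sigma^*=\psi(-\ell(u)-\ell(v))\,O'(b)$. Since $\operatorname{tr}(aY)-\ell(u)-\ell(v)=\Xi(a,b)$, it equals
$$\psi(\Xi(a,b))\,O'(b)\,|db|^{1/2}.$$

Parallel transport from $(a',b)$ to $(a,b)$ is multiplication by $\psi(\Xi(a,b)-\Xi(a',b))$. The integral of the first pushforward along the leaf through $(a,b)$, taken against the half-density $|da'\,db|^{1/2}$, is therefore
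$$\psi(\Xi(a,b))\left(\int O(a')\,\psi(-\Xi(a',b))\,da'\right)|db|^{1/2}.$$
By Theorem 4.1.1, this is the second pushforward. ∎
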